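\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\T}{\mathbb T}\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}\newcommand{\cI}{\mathcal I}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}\newcommand{\cT}{\mathcal T}\newcommand{\cW}{\mathcal W}
\newcommand{\fn}{\mathfrak n}\newcommand{\fd}{\mathfrak d}\newcommand{\sk}{\mathsf k}
\newcommand{\e}{\varepsilon}\newcommand{\de}{\delta}\newcommand{\si}{\sigma}
\newcommand{\fa}{\varphi}\newcommand{\om}{\omega}\newcommand{\De}{\Delta}
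\newcommand{\La}{\Lambda}\newcommand{\lan}{\langle}\newcommand{\ran}{\rangle}
\newcommand{\ux}{\underline{x}}\newcommand{\Op}{O_\prec}
\allowdisplaybreaks

\title{Nonlinear SPDEs for fluctuating interfaces:\\
Gaussian limit and the KPZ equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the SPDE which Funaki proposed for the density fluctuation of a particle
system of size $N$ near a flat interface of width $K^{-1/2}$. He proved a Gaussian
limit for its linearization. We prove this limit for the nonlinear equation with
regularized noises, in every dimension $d$ and for $K$ growing as a power of $N$.
For $d\ge2$, a deterministic drift in general sets in exactly at $K=N^{2d/(2d+1)}$.
The cubic limit equation predicted at $K=N^{2d/5}$ does not appear for $d=1,2$.
For $d=2$ and constant noise coefficients we go further. The interface has Gaussian
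fluctuations for $K\ll N^{4/3}$, and at $K\asymp N^{4/3}$ the interface between two
phases of unequal stability converges to the solution of the KPZ equation.
\end{abstract}

\section{Introduction}

The derivation of a random law of motion for a phase boundary from a noisy bistable
reaction-diffusion equation goes back to Kawasaki and Ohta \cite{KO}. In one
dimension, where the interface is a point, the problem is well understood; see
\cite{F95}, \cite{BDP}, \cite{BB}, \cite{XZZ}. In higher dimensions, sharp interface
limits are known for noises which depend only on time \cite{F99}, \cite{We}, or which
are smooth on the macroscopic scale \cite{XZ}. The stability of a noisy planar front
in a cylinder of fixed cross-section was shown in \cite{BH}. A noise of microscopic
origin, however, decorrelates within the width of the interface and makes the
interface rough. For a moving front in the plane, formal reductions then lead to the
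KPZ equation; see \cite{KPZ}, \cite{RRC}.

Funaki \cite{F} introduced an SPDE with such noises as a mesoscopic model for the
Glauber-Kawasaki dynamics. It contains the size $N$ of the particle system and the
strength $K$ of the reaction. His main theorem (Theorem 4.1 of \cite{F}) concerns the
\emph{linearized} equation. It states that the stretched fluctuation field converges,
weakly in $L^2(\Omega)$ at each time, to the derivative of the transition profile
multiplied by the solution of
\begin{equation}\label{eq:EW}
\partial_t\psi=\De_{\ux}\psi+c_*\dot W,\qquad \ux\in\T^{d-1}.
\end{equation}
Funaki, Landim and Sethuraman \cite{FLS} obtained the same limit from the particle
system for $d\le2$ and $K=O(\sqrt{\log N})$. The nonlinear SPDE is discussed
heuristically in \cite{F}. The predictions are that \eqref{eq:EW} persists for
$K\ll N^{2d/7}$, that a term $c_3\psi^3$ appears at $K=N^{2d/5}$, and that the
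unbalanced case, in which the front moves, is similar. The purpose of the present
article is to treat the nonlinear SPDE rigorously.

Section \ref{sec:2} introduces the equation. In Section \ref{sec:3} we decompose its
solution into the position of the interface and a remainder, and prove a priori
estimates.

Section \ref{sec:4} deals with general noise coefficients in any dimension. Theorem
\ref{thm:G} shows that, after a deterministic shift of the profile, the nonlinear
field converges to the Gaussian limit of \cite{F}, in probability and uniformly in
time. This holds for $K\le N^r$ with $r<r_d$, where $r_1=2/3$, $r_2=1$, $r_3=6/5$;
see \eqref{eq:rd}. For $d\ge2$, the shift can in general be omitted if and only if
$K\ll N^{2d/(2d+1)}$. For $d=1,2$ the theorem covers $K=N^{2d/5}$, and the limit has
no cubic term.

Section \ref{sec:5} identifies a nonlinear limit which does occur. Let $d=2$, let the
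noise coefficients be constant, and let $K^{3/4}/N\to\theta\in[0,\infty)$. Theorem
\ref{thm:K} shows that the rescaled interface converges in law to the Cole-Hopf
solution of
\[
\partial_t\fa=\partial_x^2\fa+\tfrac{c\theta}2(\partial_x\fa)^2+\nu\dot W,
\]
where $c$ is the speed of the traveling wave. We know of no earlier rigorous
derivation of the KPZ equation from a stochastic reaction-diffusion equation in the
plane. Appendix \ref{app} contains two deterministic lemmas.

Several ideas are borrowed. The use of a phase depending on the transverse variables
is standard for deterministic fronts; see \cite{Ka} and, for nonlocalized
perturbations, \cite{RW}. A drift induced by the noise was found in one dimension in
\cite{F95}, \cite{BB}. The recursive removal of large terms by functional correctors
was used, again in one dimension, in \cite{XZZ}. Combining the Cole-Hopf transform
\cite{BG} with an averaging of the error terms follows \cite{FQ}, \cite{DT}, and the
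scaling of Section \ref{sec:5} corresponds to the intermediate disorder regime of
\cite{HQ}. The new difficulty is that the linearized dynamics has no uniform spectral
gap when $d\ge2$. We construct the correctors nevertheless, using the reflection
symmetry and the H\"older regularity of the interface. No invariant measure of the
nonlinear dynamics is needed.

Our results have three standing restrictions. The noises are regularized, as is
proposed in \cite{F} for the nonlinear equation. The initial value is a displaced
transition profile. Finally, $K$ is at least a small power of $N$.

\section{Nonlinear SPDE for the density fluctuation}\label{sec:2}

\subsection{Setting}

Let $f\in C^\infty(\R)$ have exactly three zeros $\rho_-<\rho_*<\rho_+$, with
$f'(\rho_\pm)<0<f'(\rho_*)$. The traveling wave $U$ and its speed $c$ are determined
by
\[
U''+cU'+f(U)=0,\qquad U(\pm\infty)=\rho_\pm,\quad U(0)=\rho_*,\quad U'>0 .
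\]
The balanced case $\int_{\rho_-}^{\rho_+}f=0$ is the case $c=0$. We write
$\lan\cdot,\cdot\ran$ for the integral of a product over $z\in\R$, and set
\[
\cA=\partial_z^2+c\partial_z+f'(U),\qquad
\om=\frac{e^{cz}U'}{\lan e^{cz}U',U'\ran},\qquad
\Pi\phi=\phi-\lan\om,\phi\ran U' .
\]
Then $\cA U'=0$, $\cA^*\om=0$, and an integration by parts gives
\begin{equation}\label{eq:alpha}
\alpha:=-\lan\om,U''\ran=c/2 .
\end{equation}
We use two classical facts; see Section 5.4 of \cite{He}. The functions $U'$, $\om$
and their derivatives decay at a fixed exponential rate. Moreover, for some
$C,\gamma>0$ and all bounded $\phi$,
\begin{equation}\label{eq:gap}
\|e^{t\cA}\Pi\phi\|_\infty\le Ce^{-\gamma t}\|\phi\|_\infty,\qquad t\ge0 .
\end{equation}

Write $x=(x_1,\ux)$ and $u^K(x)=\bar v(\sqrt Kx_1)$. We treat both geometries
of \cite{F}.
\begin{itemize}
\item[(T)] The domain is $\T^d$ and $c=0$. The function $\bar v$ is the
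$\sqrt K$-periodic solution of $\bar v''+f(\bar v)=0$ which takes the value $\rho_*$
twice per period, with $\bar v(0)=\rho_*$ and $\bar v'(0)>0$.
\item[(C)] The domain is $\R\times\T^{d-1}$, $c$ is arbitrary and $\bar v=U$. The
frame moves with the wave, as in Section 7 of \cite{F}.
\end{itemize}
In case (T) our orientation of $x_1$ is opposite to that of \cite{F}.

\subsection{The equation and its noises}

Given $g_1,g_2\in C^\infty([\rho_-,\rho_+])$ and $T>0$, we consider on $[0,T]$
\begin{align}\label{eq:SPDE}
\partial_t\Phi={}&\De\Phi+c\sqrt K\partial_{x_1}\Phi
+KN^{d/2}\big\{f(u^K+N^{-d/2}\Phi)-f(u^K)\big\}\\
&+\sum_{i=1}^d\partial_{x_i}\big(g_1(u^K)\dot W^i_\de\big)
+\sqrt Kg_2(u^K)\dot W_\de^{d+1}.\notag
\end{align}
In \cite{F} the braces are replaced by their Taylor polynomial of order $n\le3$. For
cubic $f$, such as $u-u^3$ or the reaction term of \cite{FLS}, \eqref{eq:SPDE} is
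exactly the equation with $n=3$.

As in \cite{F}, let $\dot W^1,\dots,\dot W^{d+1}$ be independent white noises on
$[0,T]\times\R\times\T^{d-1}$. Then $K^{1/4}\dot W^i(t,\sqrt Kx_1,\ux)$ are again white
noises. In case (T) we restrict them to $|x_1|\le1/2$ and view them on $\T^d$. In case
(C) we set them to zero for $|x_1|>K$, which prevents nucleation at infinity. The
noises $\dot W_\de^i$ are their convolutions in $x$ with $j_{\de/\sqrt K}$. Here $j$ is
a smooth radial probability density supported in the unit ball, and
$j_\de=\de^{-d}j(\cdot/\de)$. Thus $\de=\de(N)\in(0,1]$ is the correlation length in
units of the width of the interface. Throughout, $N\to\infty$ and
\begin{equation}\label{eq:stand}
K\ge N^{\kappa_0}\ \text{ for some }\kappa_0>0,\qquad \de\to\de_0\in[0,1],\qquad
\log(1/\de)=o(\log N).
\end{equation}
Let $\bar j_\de$ be the first marginal of $j_\de$, with $\bar j_0$ the Dirac mass, and
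set
\[
\nu_\de^2=\|\bar j_\de*(g_1(U)\om')\|_{L^2(\R)}^2
+\|\bar j_\de*(g_2(U)\om)\|_{L^2(\R)}^2,\qquad \nu=\nu_{\de_0}.
\]

The density is $\rho=u^K+N^{-d/2}\Phi$. We use the parameters
\[
L=\sqrt K,\qquad \si=(L/N)^{d/2},\qquad \eta=N^{-d/2}K^{3/4}=\si L^{(3-d)/2},
\]
and take the initial value $\rho(0,x)=\bar v(\sqrt Kx_1-\eta\fa_0(\ux))$ with
$\fa_0\in C^\infty(\T^{d-1})$. When $d=1$, $\T^0$ is a point. The hypotheses of either
theorem below imply that
\begin{equation}\label{eq:range}
L^{-C}\le\si\le CL^{-1/2},\qquad \eta\le C,
\end{equation}
and we assume this from now on.

\section{Decomposition of the solution near the interface}\label{sec:3}

\subsection{Stretching and the position of the interface}

We stretch all variables and set $u(t,z,y)=\rho(t/K,z/L,y/L)$ for $t\le TL^2$. We regard
$u$ as a function on $\R^d$ which is $L$-periodic in $y$, and also in $z$ in case (T).
By the scaling of white noise,
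\begin{equation}\label{eq:u}
du=\big(\De u+c\partial_zu+f(u)\big)dt+\si\,dB .
\end{equation}
Here $\dot B=\sum_i\partial_i(g_1(\bar v)\,j_\de*\xi^i)+g_2(\bar v)\,j_\de*\xi^{d+1}$,
where the $\xi^i$ are independent white noises, periodic like $u$, and restricted to
$|z|\le L^3$ in case (C). Let $tQ(z,z',y-y')$ be the covariance of $B(t)$. Each
derivative of $Q$ is bounded by a power of $1/\de$. Also, $Q(z,z',y)$ is even in $y$ and
vanishes if $\operatorname{dist}(y,L\Z^{d-1})>2$.

We shall see that $u$ stays in $[\rho_--1,\rho_++1]$ with probability tending to one.
We may therefore modify $f$ outside this interval so that it has compact support. Then
\eqref{eq:u} has a global solution which is smooth in space.

Define the position $h(t,y)$, the remainder $V$ and the slope $p$ by
\begin{equation}\label{eq:h}
V(t,z,y)=u(t,z+h(t,y),y)-U(z),\qquad \lan\om,V(t,\cdot,y)\ran=0,\qquad p=\nabla_yh .
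\end{equation}
The derivative of the constraint with respect to $h$ is $J=1-\lan\om',V\ran$. As long as
$J$ is close to $1$, the implicit function theorem gives a unique continuous branch $h$,
which is locally a smooth function of $u(t,\cdot,y)$.

In case (C), set $I=I'=\R$. In case (T), let $z_-<0<z_+=z_-+L$ be the zeros of
$\bar v-\rho_*$ adjacent to $0$, and set $I=\frac34[z_-,z_+]$, $I'=\frac23[z_-,z_+]$. By
Lemma \ref{lem:prof}, $|z_\pm|\asymp L$ and $\bar v-U$ is exponentially small on $I$.
In particular, $h(0,y)-\eta\fa_0(y/L)$ is an exponentially small constant. The
reflection $z\mapsto z_+-z$ exchanges the two layers. So every definition and estimate
below has a counterpart for the second layer.

Fix a constant $h_*>1+\sup_N\eta\|\fa_0\|_\infty$ and a deterministic function $a(t)$
with $a(0)=0$ and $|\dot a|\le\si^2L^{o(1)}$. In case (T) we also require $|a|\le1$.
Let $\tau$ be the first time at which one of
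\begin{equation}\label{eq:stop}
\sup_{z\in I,\,y}|u-U(z-h)|<\si^{2/3},\quad
\sup_{|y-y'|\le1}|h(y)-h(y')|<\si^{2/3},\quad \|h-a\|_\infty<h_*
\end{equation}
fails, for either layer in case (T). If there is no such time, $\tau=TL^2$.

We write $\xi\prec\La$ or $\xi=\Op(\La)$ if the following holds for all $\e,D>0$ and
large $N$: with probability at least $1-L^{-D}$, we have $|\xi|\le L^\e\La$ for all
$t\le\tau$ and all values of the other variables. This is the notation of stochastic
domination from random matrix theory. Note that $1/\de\prec1$. By \eqref{eq:range},
errors smaller than every power of $1/L$ may be dropped.

\subsection{Equations for the position and the remainder}

Set $w=U+V$ and $\widetilde B(t,z,y)=\int_0^tB(ds,z+h(s,y),y)$. We write
$[\cdot,\cdot]'$ for the time derivative of a covariation, so that
\begin{equation}\label{eq:Qt}
[\widetilde B(z,y),\widetilde B(z',y')]'=Q(z+h(y),z'+h(y'),y-y').
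\end{equation}
Write the semimartingale $h$ as $dh=(\De_yh+H)dt+\si\,dm$. We have
\[
(\De_yu)(z+h,y)=\De_yV-(\De_yh)\partial_zw-2p\cdot\nabla_y\partial_zV+|p|^2\partial_z^2w .
\]
Hence the It\^o-Wentzell formula gives
\begin{align}
dV&=\big\{(\cA+\De_y)V+\cN+H\partial_zw\big\}dt+\si(d\widetilde B+\partial_zw\,dm),
\label{eq:V}\\
\cN&=f(w)-f(U)-f'(U)V-2p\cdot\nabla_y\partial_zV+|p|^2\partial_z^2w\label{eq:N}\\
&\quad+\si^2\big(\tfrac12\partial_z^2w\,[m,m]'+[\partial_z\widetilde B,m]'\big).\notag
\end{align}
Pairing \eqref{eq:V} with $\om$, we obtain
\begin{equation}\label{eq:Hm}
H=-J^{-1}\lan\om,\cN\ran,\qquad dm=-J^{-1}\lan\om,d\widetilde B\ran .
\end{equation}
Thus $X=(p,V)$ satisfies
\begin{equation}\label{eq:X}
dX=(AX+\cB)dt+\si\,dM,\qquad AX=(\De_yp,(\cA+\De_y)V),
\end{equation}
with $\cB=(\nabla_yH,\cN+H\partial_zw)$ and
$dM=(\nabla_ydm,\,d\widetilde B+\partial_zw\,dm)$. Let $\cC$ be the kernel $[M,M]'$.

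By \eqref{eq:alpha}, $H$ contains the term $\alpha|p|^2$. To remove it we set
\[
Z=e^{\alpha(h-a)},\qquad \zeta=(Z-1)/\alpha\qquad(\zeta=h-a\text{ if }\alpha=0).
\]
Up to time $\tau$, the functions $\zeta$, $Z$ and $1/Z$ are bounded. It\^o's formula
gives
\begin{equation}\label{eq:zeta}
d\zeta=\{\De_y\zeta+Z(F-\dot a)\}dt+\si Z\,dm,\qquad
F=H-\alpha|p|^2+\tfrac\alpha2\si^2[m,m]' .
\end{equation}

\subsection{A priori estimates}

Let $\fn(t,y)$ be a continuous martingale, $L$-periodic in $y$ and stopped at $\tau$.
Set $\fn(G)=\int\fn G\,dy$, where integrals and norms are taken over one period. We say
that $\fn$ has \emph{strength} $\La$ if, uniformly in $G$,
\[
[\fn(G),\fn(G)]'\prec\La^2\min(\|G\|_{L^1},\|G\|_{L^2})^2 .
\]
This holds if $[\fn(y),\fn(y')]'$ is $\Op(\La^2)$ and has range $2$ modulo $L$. Set
$\cI[\fn](t)=\int_0^te^{(t-s)\De_y}d\fn(s)$.

\begin{lem}\label{lem:conv}
If $\fn$ has strength $\La$, then $\cI=\cI[\fn]$ satisfies
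\begin{gather*}
\cI\prec\La\max(1,L^{(3-d)/2}),\qquad
\|\cI(t,L\,\cdot)\|_{H^{-d}(\T^{d-1})}\prec\La L^{(3-d)/2},\\
\cI(t,y)-\cI(t,y')\prec\La(1+|y-y'|)^{1/2}.
\end{gather*}
\end{lem}

\begin{proof}
Stop $\fn$ when its defining bound, with the factor $L^\e$, first fails. Let $\sk_s$ be
the periodic heat kernel and let $s\le TL^2$. The quantity
$\min(\|G\|_{L^1},\|G\|_{L^2})^2$ is at most
\begin{align*}
&C(1+s)^{-(d-1)/2}&&\text{for }G=\sk_s(y-\cdot),\\
&L^{1-d}&&\text{for }G=L^{1-d}e(\cdot/L),\ e\text{ a normalized Fourier mode},\\
&C(1+s)^{-1/2}\min(1,|y-y'|^2/s)&&\text{for }G=\sk_s(y-\cdot)-\sk_s(y'-\cdot).
\end{align*}
Integrating in $s$ and using the Burkholder-Davis-Gundy inequality, we get the three
bounds for all moments at fixed arguments. The $L^1$-bounds on the increments of $\sk$
show in the same way that $\cI/\La$ is H\"older continuous in $(t,y)$ in every
$L^q(\Omega)$, with a constant polynomial in $L$. A union bound on a polynomially fine
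grid and Kolmogorov's criterion make the estimates uniform.
\end{proof}

\begin{lem}\label{lem:Duh}
Suppose that $d(\zeta+\xi)=(\De_y\zeta+\cE)dt+d\fn$ with $\|\xi\|_{C^2}\prec\si^2$. Then,
for $t_0\le t\le\tau$,
\begin{equation}\label{eq:Duh}
\zeta(t)=e^{(t-t_0)\De_y}\big(\zeta-\cI[\fn]\big)(t_0)
+\int_{t_0}^te^{(t-s)\De_y}\cE\,ds+\cI[\fn](t)+\Op(\si^2).
\end{equation}
If moreover $\fn$ has strength $\si$ and $\cE\prec\ell^{-2}$, then
\begin{equation}\label{eq:inc}
h(t,y)-h(t,y')\prec\si(1+|y-y'|)^{1/2}+|y-y'|/\ell .
\end{equation}
\end{lem}

\begin{proof}
Apply Duhamel's formula to $\zeta+\xi$ and use
$\|\De_ye^{s\De_y}\xi\|_\infty\le C(1+s)^{-1}\|\xi\|_{C^2}$. This gives \eqref{eq:Duh}.
For \eqref{eq:inc}, let $d\ge2$, $r=|y-y'|$ and $t_0=(t-\ell^2)_+$. We use the bound
$\|\nabla e^{s\De_y}\|_{\infty\to\infty}\le Cs^{-1/2}$. The term with $\cE$ has increment
$\Op(r/\ell)$, and so does $e^{(t-t_0)\De_y}\zeta(t_0)$ if $t_0>0$. If $t_0=0$, the
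latter has increment at most $C\eta\min(1,r/L)\le C\si r^{1/2}$. Lemma \ref{lem:conv}
controls the stochastic terms. Finally, the increments of $h$ and $\zeta$ are comparable.
\end{proof}

Let $R=\e_0L$, with $\e_0>0$ so small that $[-2R,2R]\subset I'$.

\begin{prop}\label{prop:ap}
The field $X$ and each of its derivatives are $\Op(1)$ everywhere, and $\Op(\si)$ on
$\{|z|\le R\}$. Moreover $u-U(z-h)\prec\si$ for $z\in I$. In particular, with probability
tending to one, only the last condition in \eqref{eq:stop} can fail at time $\tau$.
\end{prop}

\begin{proof}
\emph{Step 1.} Let $dY=(\De+c\partial_z-1)Ydt+dB$ with $Y(0)=0$. Each spatial derivative
of the Gaussian field $Y$ has variance $\Op(1)$. By the grid argument above, it is
$\Op(1)$ on $|z|\le2L^3$. The bound extends to all $z$, by periodicity in case (T) and
by the maximum principle in case (C). The function $u-\si Y$ solves a heat equation with
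constant drift and source $f(u)+\si Y$. Parabolic regularity shows inductively that
every derivative of $u$ is $\Op(1)$. Differentiating \eqref{eq:h}, we get the same for
$p$ and $V$. By \eqref{eq:Qt} and \eqref{eq:Hm}, the kernel $\cC$ and its derivatives
are $\Op(1)$ and have range $2$ in $y$, and $m$ has strength $1$.

We shall use the following consequence of the interpolation inequalities. If
$L^{-C}\le\epsilon\le1$, and a function is $\Op(\epsilon)$ on a unit ball while each of
its derivatives is $\Op(1)$, then each derivative is $\Op(\epsilon)$ there.

\emph{Step 2.} This step is pathwise. Fix $t_1\le\tau$ and $y_0$. Set $s_0=\log^2L$,
$t_0=(t_1-s_0)_+$ and $h_0=h(t_0,y_0)$. Let $\hat u$ solve \eqref{eq:u} on $\R^d$ from
time $t_0$, with initial value $u(t_0)$ on $I\times\{|y-y_0|\le s_0^2\}$ and $U(z-h_0)$
elsewhere. The difference $u-\hat u$ solves a linear equation with a bounded potential.
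Hence it is $O(e^{Cs_0-s_0^3/C})$ at $(t_1,z,y_0)$ for $z\in I'$, which is negligible.

The function $\phi=\hat u-U(z-h_0)-\si Y$ satisfies, in the variable $z-h_0$,
\[
\partial_t\phi=(\cA+\De_y)\phi+O(\phi^2)+\Op(\si).
\]
By \eqref{eq:stop} we have $\phi(t_0)\prec\si^{2/3}$, and even $\phi(t_0)\prec\si$ if
$t_0=0$. The semigroup is bounded on $L^\infty$ by \eqref{eq:gap}. A continuity
argument therefore gives $\phi\prec\si^{2/3}$ on $[t_0,t_1]$, and then
$\phi(t_1)=e^{(t_1-t_0)(\cA+\De_y)}\phi(t_0)+\Op(\si)$. Using \eqref{eq:gap} again, we
find a number $k\prec\si^{2/3}$ such that, for $z\in I'$,
\[
u(t_1,z,y_0)=U(z-h_0)+kU'(z-h_0)+\Op(\si)=U(z-h_0+k)+\Op(\si).
\]
The function $r\mapsto\lan\om,U(\cdot+r)-U\ran$ is increasing and has derivative $1$ at
$0$. So the constraint in \eqref{eq:h} forces $h(t_1,y_0)=h_0-k+\Op(\si)$. Thus
$u-U(z-h)\prec\si$ on $I'$. In case (T), the set $I\setminus I'$ lies, modulo $L$, in the
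interval $I'$ of the other layer, and both profiles are exponentially close to the same
constant there. Hence the bound holds on $I$. By interpolation, $V$ and its derivatives
are $\Op(\si)$ on $|z|\le R$.

\emph{Step 3.} Suppose that $\sup_{|y-y'|\le1}|h(y)-h(y')|\prec\epsilon$, where
$\si\le\epsilon\le\si^{2/3}$. Then $p\prec\epsilon$ by interpolation. In $F$, the term
$-|p|^2\lan\om,U''\ran$ of $H$ cancels with $-\alpha|p|^2$. So Step 2 and \eqref{eq:N}
give $F\prec\si\epsilon$. We apply \eqref{eq:inc} to \eqref{eq:zeta} with $\xi=0$ and
$\ell=(\si\epsilon)^{-1/2}$. This improves $\epsilon$ to $\sqrt{\si\epsilon}$. Starting
from $\si^{2/3}$ and iterating, we reach every exponent smaller than $1$. Hence the bound
holds with $\epsilon=\si$, and interpolation completes the proof.
\end{proof}

\subsection{Forms and the first corrector}\label{sec:forms}

A \emph{form} of degree $n$ is a finite sum of deterministic functionals
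\begin{equation}\label{eq:form}
P(X)(y)=\int\prod_{i=1}^n(\partial^{k_i}X_{l_i})(z_i,y+y_i)\,
\mu(dz_1dy_1\cdots dz_ndy_n),
\end{equation}
defined for $X=(p,V)$ bounded with all its derivatives. Here $X_l$ is a component of
$X$, and $\mu$ is a signed measure. The number of terms and the multi-indices $k_i$ are
bounded independently of $N$. Forms of degree $0$ are constants. With $\beta>0$ from
Lemma \ref{lem:ker}, we say that $P$ has \emph{size} $\La$, respectively that $P$ is
\emph{local}, if its measures satisfy
\[
\int\sum_ie^{\beta|z_i|}\,d|\mu|\prec\La,\qquad\text{respectively}\qquad
\int\sum_ie^{\beta|z_i|}\Big(1+\sum_i|y_i|\Big)^3d|\mu|\prec1 .
\]
The weight makes the region $\max_i|z_i|>R$ negligible. By Proposition \ref{prop:ap}, a
form of degree $n$ and size $\La$ is therefore $\Op(\La\si^n)$ along our process, and so
are its derivatives in $y$.

Set $S_sX=(e^{s\De_y}p,\,e^{s\De_y}e^{s\cA}\Pi V)$. Insert the heat kernel and the
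kernels of Lemma \ref{lem:ker} into \eqref{eq:form}, and for $s\ge1$ move the
$y$-derivatives onto the heat kernel. This gives the following facts, uniformly in $s$
and with a smaller $\gamma>0$.
\begin{itemize}
\item[(S1)] If $P$ has size $\La$, so does $P\circ S_s$. A term with at least $r$
derivatives in $y$ gains a factor $(1+s)^{-r/2}$.
\item[(S2)] A term which contains a factor $V$ gains $e^{-\gamma s}$. If the term is
local, this gain also holds for the integral which defines locality.
\end{itemize}

Let $\cD P(X)=DP(X)[AX]$. For a kernel $\Sigma$, let $\cT_\Sigma P=\frac12D^2P:\Sigma$.
That is, we replace a pair of factors in \eqref{eq:form} by the corresponding derivative
of $\Sigma$, and sum over the pairs. When $\Pi V=V$, we have
\begin{equation}\label{eq:D}
\cD\int_0^sP\circ S_r\,dr=P\circ S_s-P .
\end{equation}
By \eqref{eq:X}, It\^o's product rule and the stochastic Fubini theorem,
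\begin{equation}\label{eq:Ito}
dP=\big(\cD P+DP[\cB]+\si^2\cT_\cC P\big)dt+\si DP[dM].
\end{equation}
For fixed $z$, every derivative of $M$ has strength $1$. By Minkowski's inequality with
respect to $\mu$, the martingale in \eqref{eq:Ito} has strength $\La\si^n$.

For $a\in\R$, let $m^a=-\lan\om,B(\cdot+a)\ran$, and let $t\,\cC^a$ be the covariance of
$(\nabla_ym^a,\Pi B(\cdot+a))$. Define
\begin{align}
F_2&=-\tfrac12\lan\om,f''(U)V^2\ran-2p\cdot\nabla_y\lan\om',V\ran,\qquad
\chi_2=\int_0^\infty F_2\circ S_s\,ds,\notag\\
b_N^0(a)&=\iint\big(\alpha\om(z)-\om'(z)\big)\om(z')\,Q(z+a,z'+a,0)\,dzdz',\notag\\
b_N(a)&=b_N^0(a)+\cT_{\cC^a}\chi_2.\label{eq:b}
\end{align}
Both terms of $F_2$ contain $V$, so $\chi_2$ is a local form by (S2). It does not depend
on $N$. The deterministic function $b_N$ and its derivative are $\Op(1)$.

We call case (C) with constant $g_1,g_2$ the \emph{homogeneous case}. There $Q$ depends
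on $z,z'$ only through $z-z'$ as long as $|z|,|z'|\le L^3/2$, while $h\prec L$. Set
$\fd=0$ in the homogeneous case, and $\fd=\|h-a\|_\infty$ otherwise.

\begin{lem}\label{lem:first}
There is a martingale $\fn$ of strength $\si^2$ such that
\[
d(\zeta+Z\chi_2)=\big\{\De_y\zeta+Z(\si^2b_N(a)-\dot a)+\Op(\si^3+\si^2\fd)\big\}dt
+\si Z\,dm+d\fn .
\]
\end{lem}

\begin{proof}
On $|z|,|z'|\le R$, the kernel \eqref{eq:Qt} equals $Q(z+a,z'+a,y-y')+\Op(\si+\fd)$. In
the homogeneous case this holds because only $h(y)-h(y')$ with $|y-y'|\le2$ enters. By
Proposition \ref{prop:ap}, we get $\cC-\cC^a\prec\si+\fd$ and $\cB\prec\si^2$ there,
together with all derivatives. Similarly, \eqref{eq:N} and \eqref{eq:Hm} give
\[
F=F_2+\si^2b^0_N(a)+\Op(\si^3+\si^2\fd).
\]
By \eqref{eq:D} and \eqref{eq:Ito}, the drift of $\chi_2$ is
$-F_2+\si^2\cT_{\cC^a}\chi_2+\Op(\si^3+\si^2\fd)$. The drift of $Z$ is $\Op(\si)$, while
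$\chi_2\prec\si^2$ and $[Z,\chi_2]'\prec\si^3$. It remains to add \eqref{eq:zeta}.
\end{proof}

\section{Gaussian fluctuation for the nonlinear SPDE}\label{sec:4}

\subsection{The limit in any dimension}

The fluctuation field of \cite{F} is
\[
\Psi^N(t,z,\ux)=K^{-3/4}\Phi(t,z/\sqrt K,\ux)=\eta^{-1}\{u(Kt,z,L\ux)-\bar v(z)\}.
\]
For $G\in L^2(\T^{d-1})$, set
\[
\cM_t(G)=W_t^1\big(\bar j_{\de_0}*(g_1(U)\om')\otimes G\big)
-W_t^{d+1}\big(\bar j_{\de_0}*(g_2(U)\om)\otimes G\big).
\]
Then $\dot\cM$ is $\nu$ times a space-time white noise on $\T^{d-1}$. Let $\fa$ solve
$d\fa=\De_{\ux}\fa\,dt+d\cM$ with $\fa(0)=\fa_0$. When $c=0$ and $\de_0=0$, the process
$\psi=-\|U'\|_{L^2}\,\fa$ solves \eqref{eq:EW} with the constant $c_*$ of \cite{F}. Set
\begin{equation}\label{eq:rd}
r_d=\frac{2d}{\max\{d+2,\ (3d+1)/2,\ 2d-3\}} .
\end{equation}

\begin{thm}\label{thm:G}
Let $d\ge1$ and consider case {\rm(T)} or {\rm(C)}. Assume \eqref{eq:stand} and
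$K\le N^r$ for some $r<r_d$. Let $a$ solve $\dot a=\si^2b_N(a)$ with $a(0)=0$. Then
$\sup_{t\le T}|a(Kt)|\to0$, and the solution of \eqref{eq:SPDE} exists on $[0,T]$ with
probability tending to one. For every $z_0>0$,
\[
\sup_{t\le T,\ |z|\le z_0}\Big\|\Psi^N(t,z,\cdot)-\frac{U(z-a(Kt))-U(z)}\eta
+U'(z)\fa(t)\Big\|_{H^{-d}(\T^{d-1})}\longrightarrow0
\]
in probability.
\end{thm}

\begin{proof}
The three entries of the maximum in \eqref{eq:rd} give, for some $\kappa>0$ and large $N$,
\begin{equation}\label{eq:small}
\si^2L^2\le L^{-2\kappa},\qquad \si^3L^2\le L^{-\kappa}\eta,\qquad
\si^2\le L^{-\kappa}\eta .
\end{equation}
Hence $a\prec L^{-2\kappa}$. Moreover, $\bar\eta=\max(\si,\eta)$ satisfies
$\bar\eta\le\si L\le L^{-\kappa}$, and both $\bar\eta^2$ and $\si^2L^2\bar\eta$ are at
most $L^{-\kappa}\eta$.

\emph{Step 1.} Lemmas \ref{lem:first}, \ref{lem:Duh} and \ref{lem:conv} give
\begin{equation}\label{eq:mild1}
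\zeta(t)=e^{t\De_y}\zeta(0)+\si\int_0^te^{(t-s)\De_y}Z\,dm+\cI[\fn](t)
+\Op\Big(L^{-\kappa}\eta+\si^2L^2\sup_{s\le\tau}\fd\Big),
\end{equation}
where the first three terms are $\Op(\bar\eta)$. Since $\fd\le C\|\zeta\|_\infty$, the
term with $\fd$ can be absorbed, and so $h-a\prec\bar\eta$. By Proposition \ref{prop:ap},
$\tau=TL^2$ with probability tending to one. The error in \eqref{eq:mild1} is now
$\Op(L^{-\kappa}\eta)$, and so is $\zeta-(h-a)$.

\emph{Step 2.} We have $h\prec L^{-\kappa}$ and $Z/J-1\prec L^{-\kappa}$. Hence
$\int Z\,dm-m^0$ has strength $L^{-\kappa}$. Set
$\cM^N_t=\eta^{-1}\si\,m^0(Kt,L\,\cdot)$. By the second bound in Lemma \ref{lem:conv},
\[
\eta^{-1}(h-a)(Kt,L\,\cdot)=e^{t\De_{\ux}}\fa_0+\int_0^te^{(t-s)\De_{\ux}}d\cM^N_s
+\Op(L^{-\kappa})\quad\text{in }H^{-d}.
\]
The process $\cM^N$ is obtained by pairing $-\om$ with
\[
\partial_z\big(g_1(\bar v)\widetilde W^1\big)
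+L^{-1}g_1(\bar v)\sum_{i=2}^d\partial_{x_i}\widetilde W^i+g_2(\bar v)\widetilde W^{d+1}.
\]
Here $\widetilde W^i$ is $W^i$, periodized or cut off, and then mollified on the scale
$\de$ in $z$ and $\de/L$ in $\ux$. Let $e_k$ be a real Fourier mode of frequency $k$. Then
$\cM^N(e_k)-\cM(e_k)$ is a Brownian motion whose variance tends to $0$ and is at most
$C(1+|k|^2)$. Its stochastic convolution with a decreasing exponential is bounded by
twice its supremum. Doob's inequality and dominated convergence in $k$ show that
$\eta^{-1}(h-a)(K\cdot,L\cdot)\to\fa$ in $C([0,T],H^{-d})$ in probability.

\emph{Step 3.} Write \eqref{eq:V} in mild form with the semigroup
$e^{s\De_y}e^{s\cA}\Pi$, and let $|z|\le z_0+1$. By Lemma \ref{lem:ker}, the initial term
is negligible and the drift contributes $\Op(\si^2)$. The martingale term, tested against
$L^{1-d}e_k(\cdot/L)$, has quadratic variation
$\Op(\si^2L^{1-d}\int_0^\infty e^{-2\gamma s}ds)$. As in Lemma \ref{lem:conv}, we obtain
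\[
\|V(t,z,L\,\cdot)\|_{H^{-d}}\prec\si^2+\si L^{(1-d)/2}\le(L^{-\kappa}+L^{-1})\eta .
\]
Finally, Taylor's formula gives
\[
u(t,z,y)-U(z-a)=-(h-a)U'(z-a)+V(t,z-a,y)+\Op(\bar\eta^2).
\]
We divide by $\eta$, and recall that $a\to0$ and that $\bar v-U$ is exponentially small.
\end{proof}

\subsection{The drift and the absence of a cubic term}

Suppose that $\de$ does not depend on $N$. Then $Q$ converges, boundedly and locally
uniformly with its derivatives, to the covariance of the corresponding noise on $\R^d$.
That noise has coefficients $g_i(U)$, and is neither periodized nor cut off. Hence
$b=\lim_Nb_N(0)$ exists and is given by \eqref{eq:b} for that noise. Set
\[
\vartheta_N=\si^2L^2/\eta=N^{-d/2}K^{(2d+1)/4}.
\]

\begin{cor}\label{cor}
In Theorem \ref{thm:G}, let $\de$ be fixed. If $\vartheta_N\to\vartheta<\infty$, then
$\Psi^N\to-(\fa+b\vartheta t)U'$. If $\vartheta_N\to\infty$, then
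$\Psi^N/\vartheta_N\to-btU'$. Both limits hold in the sense of that theorem.
\end{cor}

\begin{proof}
The derivative of $b_N$ is bounded uniformly in $N$, and $a\to0$. Hence
$a(Kt)=\eta\vartheta_N(bt+o(1))$, and it suffices to expand $U(z-a(Kt))$.
\end{proof}

For $d\ge2$ we have $r_d>2d/(2d+1)$. So, if $b\ne0$, then $K=N^{2d/(2d+1)}$ is the exact
threshold at which the uncentered limit of \cite{F} ceases to hold. It lies above
$N^{2d/7}$ for $d=2$ and below it for $d\ge4$. The next proposition shows that both
$b=0$ and $b\ne0$ occur.

\begin{prop}\label{prop:b}
Let $c=0$.

{\rm(1)} If $f$ is odd and $g_1,g_2$ are even, then $b_N(0)=0$, so that $a\equiv0$.

{\rm(2)} In general,
$\displaystyle\lim_{\de\downarrow0}\de^d\,b=-\frac{\|j\|_{L^2}^2}{4\|U'\|_{L^2}^2}
\int_{\rho_-}^{\rho_+}f''(u)g_1(u)^2du$.
\end{prop}

\begin{proof}
Let $d\phi=(\cA+\De_y)\phi\,dt+dB$ with $\phi(0)=0$. Set $k=-\lan\om,\phi\ran$,
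$v=\Pi\phi$ and $l=\lan\om',v\ran$. By It\^o's isometry,
$\cT_{\cC^0}\chi_2=\lim_{t\to\infty}E[F_2(\nabla_yk,v)]$. Differentiating $\cA\om=0$
gives $\cA\om'=-f''(U)U'\om$, and hence $\lan\om f''(U),U'^2\ran=0$. Note also that
$\lan\om',U'\ran=0$. It\^o's formula and stationarity in $y$ now yield
\[
\tfrac d{dt}E[kl]=-2E[\nabla_yk\cdot\nabla_yl]-E\big[k\lan\om f''(U)U',v\ran\big]+b^0_N(0).
\]
The left side is $O(e^{-\gamma t})$, by It\^o's isometry and \eqref{eq:gap}. Since
$\phi=v-kU'$, we conclude that
\begin{equation}\label{eq:bformula}
b_N(0)=-\tfrac12\lim_{t\to\infty}\lan\om f''(U),E[\phi(t,\cdot,0)^2]\ran .
\end{equation}
In case (1), $E[\phi^2]$ is even in $z$ and $\om f''(U)$ is odd. This proves (1).

The same formula holds for $b$, with the noise on $\R^d$. Let $P_s^z$ be the kernel of
$e^{s(\cA+\De_y)}$ at the point $(z,0)$. Then $E[\phi(t,z,0)^2]=\int_0^tD_s(z)ds$, where
\[
D_s(z)=\|j_\de*(g_1(U)\nabla P^z_s)\|_{L^2}^2+\|j_\de*(g_2(U)P^z_s)\|_{L^2}^2 .
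\]
Let $s\ge1$. By \eqref{eq:gap} and parabolic smoothing, $P_s^z$ equals $U'(z)$ times a
kernel independent of $z$, up to $O(e^{-\gamma s})$ in $H^1(\R^d)$. Since
$\lan\om f''(U),U'^2\ran=0$, these times contribute $O(1)$ to $b$, uniformly in $\de$.

For $s\le1$, Gaussian bounds and Young's inequality give
$D_s\le C(s+\de^2)^{-d/2-1}$; for $s\le\de^2$ one first moves the gradient onto $j_\de$.
After rescaling space by $\de$, the potential is $O(\de^2)$. So Duhamel's formula gives
$\de^{d+2}D_{\de^2s}(z)\to g_1(U(z))^2\|\nabla e^{s\De}j\|_{L^2}^2$. The integral of this
limit over $s>0$ is $\frac12g_1(U(z))^2\|j\|_{L^2}^2$. Dominated convergence and the
substitution $u=U(z)$ prove (2).
\end{proof}

\begin{rem}
Take $f(u)=u-u^3$, even $g_1,g_2$, $\de_0=0$, $d\in\{1,2\}$ and $K=N^{2d/5}$. The
heuristic argument in Section 5 of \cite{F} adds to \eqref{eq:EW} a term $c_3\psi^3$ with
$c_3<0$. By Theorem \ref{thm:G} and Proposition \ref{prop:b}, the limit is \eqref{eq:EW}
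itself. The reason can be seen formally. A shift by $h$ changes the profile by
$-hU'+\frac12h^2U''+\cdots$. Through the second term, the quadratic part of the
nonlinearity also contributes at order $h^3$. The total coefficient is
$-\frac16\lan\om,f'''(U)U'^3+3f''(U)U'U''\ran=\frac16\lan\om,\cA U'''\ran=0$.
\end{rem}

\section{KPZ fluctuation of the interface}\label{sec:5}

\subsection{The limit in two dimensions}

In this section $d=2$, so that $\si=\sqrt K/N$ and $\eta=K^{3/4}/N=\si L^{1/2}$. Recall
that the Cole-Hopf solution of
\begin{equation}\label{eq:KPZ}
\partial_t\fa=\partial_x^2\fa+\lambda(\partial_x\fa)^2+\nu\dot W,\qquad
\fa(0)=\fa_0,\quad x\in\T,
\end{equation}
is $\fa=\lambda^{-1}\log(1+\lambda\zeta^*)$, where $\zeta^*$ solves the It\^o equation
\begin{equation}\label{eq:SHE}
\partial_t\zeta^*=\partial_x^2\zeta^*+\nu(1+\lambda\zeta^*)\dot W,\qquad
\zeta^*(0)=(e^{\lambda\fa_0}-1)/\lambda .
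\end{equation}
For $\lambda=0$ we read $\fa=\zeta^*$ and $\zeta^*(0)=\fa_0$. The process
$1+\lambda\zeta^*$ solves the multiplicative stochastic heat equation. It is almost
surely continuous and strictly positive; see \cite{Mu} and, for the circle, \cite{H}.

\begin{thm}\label{thm:K}
Let $d=2$ and consider case {\rm(C)} with constant $g_1,g_2$. Assume \eqref{eq:stand} and
$K^{3/4}/N\to\theta\in[0,\infty)$. There are constants $v_N=\si^2b_N(0)+\Op(\si^4)$ such
that the following holds.

{\rm(1)} With probability tending to one, the solution exists on $[0,T]$, and for all
$t\le T$ the level set $\{\rho(t)=\rho_*\}$ is a graph $x_1=\Gamma^N(t,x_2)$. Moreover,
for every $\e>0$, with probability tending to one,
\[
\sup_{t\le T,\,x}\big|\rho(t,x)-U\big(\sqrt K(x_1-\Gamma^N(t,x_2))\big)\big|\le N^\e\si .
\]

{\rm(2)} The process $NK^{-1/4}\big(\Gamma^N(t,x_2)-\sqrt Kv_Nt\big)$ converges in law in
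$C([0,T]\times\T)$ to the Cole-Hopf solution of \eqref{eq:KPZ} with $\lambda=c\theta/2$.
\end{thm}

\begin{rem}
If $K\ll N^{4/3}$, then (1) and (2) give the Gaussian limit $-\fa U'$ for the fluctuation
field, uniformly and in the frame which moves with velocity $\sqrt Kv_N$. This range is
optimal. Indeed, for $\theta>0$ the field is bounded by (1), so it has no nondegenerate
Gaussian limit. The interface itself remains Gaussian at $K\asymp N^{4/3}$ when $c=0$.
We do not treat larger $K$.
\end{rem}

The plan of the proof is as follows. When $\theta>0$, the time horizon $L^2$ is of order
$\si^{-4}$. We must therefore remove from \eqref{eq:zeta} all terms of order $\si^2$,
$\si^3$ and $\si^4$, except constants. Those of order $\si^2$ contain the damped variable
$V$. Those of order $\si^3$ are, by symmetry, a gradient up to a part which relaxes
integrably fast. Those of order $\si^4$ need only a small gain, which comes from the
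H\"older continuity of $h$.

\subsection{Higher-order correctors}

Because of the weight in the definition of size, we may replace $Q$ by its version
$Q^*(z-z',y-y')$ without cutoff, at a negligible cost. Then $\cC^a=\cC^0$, and $b_N^0$ and
$b_N$ are constants. We take $a(t)=v_Nt$ with $v_N=\si^2b_N+\si^4\tilde b_N$, where the
constant $\tilde b_N\prec1$ will be chosen below.

A \emph{polynomial of weight} $n$ is a sum $\sum_{i\ge0}\si^{2i}P^{(n-2i)}$, where
$P^{(k)}$ is a form of degree $k$. It has size $\La$, or is local, if all these forms
have that property. Set $\mathcal R(p,V)(z,y)=(-p(-y),V(z,-y))$. We call a polynomial
\emph{even} if each of its forms satisfies $P(\mathcal RX)(y)=P(X)(-y)$. The forms $F_2$
and $\chi_2$ are even.

\begin{lem}\label{lem:exp}
{\rm(1)} We have $F=F_2+\si^2b_N^0+F_3+F_4+\Op(\si^5)$, where $F_3$ and $F_4$ are local
even polynomials of weights $3$ and $4$.

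{\rm(2)} If $P$ has weight $n$ and size $\La$, then
\[
d(ZP)=Z\big\{\cG_0P+\cG_1P+\cG_2P+\Op(\La\si^{n+3})\big\}dt+d\fn,\qquad
\cG_0=\cD+\si^2\cT_{\cC^0},
\]
where $\fn$ has strength $\La\si^n$. Here $\cG_iP$ is a polynomial of weight $n+i$ and
size $\La$ which does not depend on $\tilde b_N$. It is local and even if $P$ is.
\end{lem}

\begin{proof}
Note that $dZ=\alpha\,d\zeta$ and $\partial_y^2Z=\alpha Z(\partial_yp+\alpha p^2)$. By
\eqref{eq:zeta} and \eqref{eq:Ito}, the drift of $ZP$ is $Z$ times
\begin{equation}\label{eq:gen}
\cD P+\si^2\cT_\cC P+DP[\cB]+\alpha\si^2DP\big[[M,m(y)]'\big]
+\alpha(\partial_yp+\alpha p^2+F-v_N)P .
\end{equation}
The martingale part is $\si Z(DP[dM]+\alpha P\,dm)$, which has the stated strength.

By \eqref{eq:Qt}--\eqref{eq:Hm}, the quantities $F$, $\cB$, $\cC$ and $[M,m]'$ are built
from $X$, $\si^2$, fixed smooth bounded functions of $z$, and
\[
f(U+V),\qquad(1-\lan\om',V\ran)^{-1},\qquad Q^*(z-z'+h(y)-h(y'),y-y').
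\]
The operations used are sums, products, derivatives and integration against $\om$. On the
support of $Q^*$, periodicity shows that $h(y)-h(y')$ is the integral of $p$ over an
interval of length at most $2$ ending at $y$. We expand these three functions by Taylor's
formula, and bound the remainders by Proposition \ref{prop:ap}. The expansions of $F$ and
$\cB$ start at weight $2$, and that of $\cC$ starts with $\cC^0$. So the part of weight $n$
of \eqref{eq:gen} is $\cG_0P$. We let $\cG_1P$ and $\cG_2P$ be the next two parts. The
term $\si^4\tilde b_NP$ belongs to the remainder.

Each new factor has its $y$-variable within distance $2$ of $y$ or of a point already
present in $P$. Its $z$-variable is either already present, or is integrated against
$\om$ or one of its derivatives. Hence size and locality are preserved. Finally, $Q^*$ is
even in $y$. So $F$, and also \eqref{eq:gen} for even $P$, is unchanged when $(X,y)$ is
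replaced by $(\mathcal RX,-y)$. Averaging the two resulting expansions makes every
coefficient even.
\end{proof}

To invert $\cG_0$, we use Wick ordering with respect to
\[
\Sigma=\int_0^\infty(S_s\otimes S_s)\,\cC^0\,ds .
\]
Let $tq(y-y')$ be the covariance of $m^0(t)$. The $(p,p)$-entry of the integrand is
$-e^{2s\De_y}q''$. It is $\Op((1+s)^{-3/2})$, since $q$ has range $2$ and
$\|\sk_s''\|_\infty\le Cs^{-3/2}$ for all $s>0$. The other entries decay exponentially.
Thus, together with all derivatives,
\begin{equation}\label{eq:Sigma}
\Sigma_s:=(S_s\otimes S_s)\Sigma\prec(1+s)^{-1/2},\qquad \Sigma_0=\Sigma .
\end{equation}
The kernel $\Sigma$ is invariant under translations in $y$ and under $\mathcal R$. Hence
$\cH=\exp(-\si^2\cT_\Sigma)$ and its inverse, which are finite sums on each polynomial,
preserve weight, size, locality and evenness, and commute with $\partial_y$.

Since $(A\otimes1+1\otimes A)\Sigma=-\cC^0$, we have
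$\cT_\Sigma\cD-\cD\cT_\Sigma=-\cT_{\cC^0}$. Contractions commute with each other, so
$\cG_0\cH=\cH\cD$. By \eqref{eq:D}, when $\Pi V=V$,
\begin{equation}\label{eq:Wick}
\cG_0\,\cH\int_0^sP\circ S_r\,dr=\cH(P\circ S_s)-\cH P,\qquad
\cH(P\circ S_s)=\big(e^{-\si^2\cT_{\Sigma_s}}P\big)\circ S_s .
\end{equation}

\begin{lem}\label{lem:three}
Let $P$ be a local even polynomial of weight $3$. There are polynomials $\chi$ and
$\Theta$, of weight $3$ and size $1$, such that $P+\cG_0\chi=\partial_y\Theta$.
\end{lem}

\begin{proof}
The polynomial $\cH^{-1}P$ is local and even. For $n\in\{1,3\}$, consider its form of
degree $n$ restricted to $V=0$, which is again even. In \eqref{eq:form}, apply Taylor's
formula of order two, with integral remainder, to
$r\mapsto\prod_i\partial^{k_i}p(y+ry_i)$ on $[0,1]$. By locality, the result is the sum
of two parts. The first is a form of size $1$ whose terms all carry at least three
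derivatives. The second is a combination, with coefficients $\Op(1)$, of monomials in
$p(y),p'(y),p''(y)$ which carry $i\le2$ derivatives in total. The reflection multiplies
such a monomial by $(-1)^{n+i}$. Averaging with the reflected expansion therefore leaves
only $i=1$, that is, a multiple of $\partial_y(p^n)$. Thus
\[
\cH^{-1}P=\partial_y\Theta^0+P',\qquad
\Theta^0=\theta_3p^3+\theta_1\si^2p,\quad \theta_1,\theta_3\prec1,
\]
where every term of $P'$ contains $V$ or at least three derivatives in $y$. By (S1) and
(S2), $P'\circ S_s$ has size $(1+s)^{-3/2}$. Set $\chi=\cH\int_0^\infty P'\circ S_s\,ds$
and $\Theta=\cH\Theta^0$, and let $s\to\infty$ in \eqref{eq:Wick}.
\end{proof}

\begin{prop}\label{prop:CH}
The constant $\tilde b_N\prec1$ can be chosen, independently of $h_*$, so that
\[
\zeta(t)=e^{t\De_y}\zeta(0)+\si\int_0^te^{(t-s)\De_y}Z\,dm+\Op(\eta L^{-1/6}).
\]
\end{prop}

\begin{proof}
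\emph{Step 1.} By \eqref{eq:D} and \eqref{eq:b}, we have
$F_2+\si^2b_N^0+\cG_0\chi_2=\si^2b_N$. Lemmas \ref{lem:exp} and \ref{lem:three} provide
$\chi_3$ and $\Theta$ with
\[
F_3+\cG_1\chi_2+\cG_0\chi_3=\partial_y\Theta .
\]
The polynomial $P_4=F_4+\cG_2\chi_2+\cG_1\chi_3-\alpha p\Theta$ has weight $4$ and size
$1$, and it does not depend on $\tilde b_N$. We define $\tilde b_N$ by
\[
\cH^{-1}P_4=\si^4\tilde b_N+P_4',
\]
where $P_4'$ has no form of degree $0$. With $s_1=\si^{-2/3}$, set
$\chi_4=\cH\int_0^{s_1}P_4'\circ S_s\,ds$. This polynomial has size $s_1$, and by
\eqref{eq:Wick},
\begin{equation}\label{eq:four}
P_4+\cG_0\chi_4=\si^4\tilde b_N+\big(e^{-\si^2\cT_{\Sigma_{s_1}}}P_4'\big)\circ S_{s_1}.
\end{equation}

\emph{Step 2.} By Lemma \ref{lem:first}, we may use \eqref{eq:inc} with
$\ell=\si^{-3/2}$. We put the derivative in $p=\partial_yh$ on the heat kernel and obtain
\[
e^{s_1\De_y}p\prec\si s_1^{-1/4}+\si^{3/2}\le2\si s_1^{-1/4}.
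\]
The same holds for all derivatives. The second component of $S_{s_1}X$ is negligible,
since $s_1\ge L^{1/3}/C$. Each term of the last expression in \eqref{eq:four} contains two
factors $S_{s_1}X$ or one factor $\si^2\Sigma_{s_1}$. By \eqref{eq:Sigma}, this expression
is $\Op(\si^4s_1^{-1/2})=\Op(\si^{13/3})$.

\emph{Step 3.} Let $\chi=\chi_2+\chi_3+\chi_4$, so that $\|Z\chi\|_{C^2}\prec\si^2$. We
add \eqref{eq:zeta} and the expansions of $d(Z\chi_i)$ from Lemma \ref{lem:exp}. The terms
not used in Step 1 are $\Op(s_1\si^5)=\Op(\si^{13/3})$. The constants cancel with $v_N$,
and $Z(\partial_y\Theta+\alpha p\Theta)=\partial_y(Z\Theta)$. Therefore
\[
d(\zeta+Z\chi)=\big\{\De_y\zeta+\partial_y(Z\Theta)+\Op(\si^{13/3})\big\}dt
+\si Z\,dm+d\fn,
\]
where $\fn$ has strength $\si^2$ and $Z\Theta\prec\si^3$. By \eqref{eq:Duh} and Lemma
\ref{lem:conv}, the claim holds with an error of order
\[
\si^2+\si^3L+\si^{13/3}L^2+\si^2L^{1/2}
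=\eta\big(\si L^{-1/2}+\si\eta+\si^{1/3}\eta^3+\si\big).
\]
By \eqref{eq:range}, this is at most $C\eta L^{-1/6}$.
\end{proof}

\subsection{Convergence to the stochastic heat equation}

\begin{proof}[Proof of Theorem \ref{thm:K}]
\emph{Step 1.} We replace $m$ by a white noise. Let $C_t$ and $C^\circ$ be the nonnegative
operators on $L^2(L\T)$ with kernels $[m(y),m(y')]'$ and $q(y-y')$. By the martingale
representation theorem (Theorem 8.2 of \cite{DZ}), an extension of the probability space
carries a cylindrical Wiener process $\cW$ such that $dm=C_t^{1/2}d\cW$ up to time $\tau$.

The two kernels have range $2$ and differ by $\Op(\si)$. Hence
\[
\|C_t^{1/2}-(C^\circ)^{1/2}\|\le\|C_t-C^\circ\|^{1/2}\prec\si^{1/2}.
\]
The operator $C^\circ$ is the Fourier multiplier $\hat q(k)=\int_{-2}^2q(y)\cos(ky)\,dy$,
and $\hat q(0)=\nu_\de^2$ by the definition of $m^0$. So
$|\hat q(k)^{1/2}-\nu_\de|\prec\min(1,|k|)$. Since $\partial_yZ\prec\si$, we get
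\[
\|(C_t^{1/2}-\nu_\de)(ZG)\|_{L^2}^2\prec\si\|G\|_{L^2}^2
+\min(\|G\|_{L^2},\|G'\|_{L^2})^2 .
\]
For $G=\sk_s(y-\cdot)$, the right side is at most
$C\si s^{-1/2}+C\min(s^{-1/2},s^{-3/2})$. Its integral over $s\le TL^2$ is $O(\si L+1)$.
We argue as in Lemma \ref{lem:conv}, now with the $L^2$-bounds on the increments of $\sk$.
It follows that replacing $dm$ by $\nu_\de\,d\cW$ in Proposition \ref{prop:CH} costs
$\Op(\si(\si L+1)^{1/2})=\Op(\eta L^{-1/4})$.

\emph{Step 2.} Set $\zeta^N(t,x)=\eta^{-1}\zeta(Kt,Lx)$ and
$\dot W(t,x)=L^{3/2}\dot\cW(Kt,Lx)$, which is a white noise on $[0,T]\times\T$. We have
shown that, for $t\le\tau/K$,
\[
\zeta^N(t)=e^{t\partial_x^2}\zeta^N(0)
+\nu_\de\int_0^te^{(t-s)\partial_x^2}(1+\alpha\eta\zeta^N)\,dW+\cE^N(t),\qquad
\cE^N\prec L^{-1/6}.
\]
Let $\tau'$ be the minimum of $\tau/K$ and the first time at which
$\|\cE^N\|_\infty=L^{-1/7}$. Then $\tau'=\tau/K$ with probability tending to one.

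Let $\zeta^*$ solve \eqref{eq:SHE} with this noise and $\lambda=\alpha\theta$. Its law does
not depend on $N$, and its supremum has finite moments of all orders. We have
$\nu_\de\to\nu$, $\alpha\eta\to\lambda$, and $\zeta^N(0)\to\zeta^*(0)$ uniformly. For
predictable $\xi$, the factorization method \cite{DZ} gives the standard inequality
\[
E\sup_{s\le t}\Big\|\int_0^se^{(s-r)\partial_x^2}\xi(r)\,dW(r)\Big\|_\infty^8
\le C_T\int_0^tE\|\xi(r)\|_\infty^8\,dr .
\]
Hence $D(t)=E\sup_{s\le t\wedge\tau'}\|\zeta^N(s)-\zeta^*(s)\|_\infty^8$ satisfies
$D(t)\le o(1)+C\int_0^tD(s)\,ds$. By Gronwall's lemma, $D(T)\to0$.

Now $h-a=\alpha^{-1}\log(1+\alpha\zeta)$, and $1+\lambda\zeta^*$ is strictly positive.
Therefore, with $\fa=\lambda^{-1}\log(1+\lambda\zeta^*)$,
\begin{equation}\label{eq:last}
\sup_{t\le\tau/K,\ x}\big|\eta^{-1}(h-a)(Kt,Lx)-\fa(t,x)\big|\to0
\quad\text{in probability}.
\end{equation}

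\emph{Step 3.} By Proposition \ref{prop:ap} and \eqref{eq:last},
\[
\limsup_{N\to\infty}P(\tau<TL^2)\le P(\theta\|\fa\|_\infty\ge h_*-1).
\]
The right side tends to $0$ as $h_*\to\infty$. By Proposition \ref{prop:ap} again,
$V\prec\si$ everywhere and $\partial_zV\prec\si$ near $z=0$. Since $U'>0$, the function
$u(t,\cdot,y)$ takes the value $\rho_*$ exactly once, at the point $h(t,y)+\Op(\si)$. This
proves (1). As $\si/\eta=L^{-1/2}$, assertion (2) follows from \eqref{eq:last}.
\end{proof}

\appendix

\section{The periodic profile and the linearized semigroup}\label{app}

The first lemma is of the type found in Carr and Pego \cite{CP}.

\begin{lem}\label{lem:prof}
In case {\rm(T)}, $|z_\pm|\ge c_0L$ and $\sup_I|\bar v-U|\le Ce^{-c_0L}$ for some $c_0>0$.
\end{lem}

\begin{proof}
Let $\mathcal V(u)=-\int_{\rho_-}^uf$. Then $\frac12\bar v'^2=\mathcal V(\bar v)-E$ for
some $E\in(0,\mathcal V(\rho_*))$. Since $f'(\rho_*)>0$, the period stays bounded when $E$
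is bounded away from $0$. Hence $E\to0$ as $L\to\infty$. The minima of $\mathcal V$ are
nondegenerate, so both $|z_\pm|$ are comparable to $\log(1/E)$. It follows that
$|z_\pm|\asymp L$ and $E\le e^{-L/C}$.

The functions $\bar v$ and $U$ solve the same equation, with data at $0$ which differ by
$O(E)$. By Gronwall's lemma, they are exponentially close on $|z|\le c_1L$ for a small
$c_1>0$. On $[c_1L,z_+-c_1L]$ we have $\bar v(c_1L)\le\bar v<\rho_+$, because $\bar v$ is
increasing up to $z_+/2$ and symmetric about that point. So both functions are
exponentially close to $\rho_+$ there. The side $z<0$ is treated in the same way.
\end{proof}

\begin{lem}\label{lem:ker}
There are $\beta,\gamma>0$ with the following properties. The function $\om$ and its
derivatives are integrable against $e^{\beta|z|}$. For each $k\ge0$ and $s>0$,
\[
\partial_z^ke^{s\cA}\Pi\phi(z)=\sum_{l\le k}\int\kappa_{kl}(s,z,z')\,\phi^{(l)}(z')\,dz',
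\]
where $\int|\kappa_{kl}(s,z,z')|e^{\beta'|z'|}dz'\le C_ke^{-\gamma s}e^{\beta'|z|}$ for
$\beta'\in\{0,\beta\}$.
\end{lem}

\begin{proof}
Let $k=0$. The kernel is that of $e^{s\cA}$ minus $U'(z)\om(z')$. For $\beta'=0$ the bound
is \eqref{eq:gap}. For a fixed $\beta'$ below the decay rate of $\om$, Gaussian estimates
give the bound with $e^{Cs}$ in place of $e^{-\gamma s}$. H\"older's inequality between
these two bounds gives the claim for small $\beta$ and a smaller $\gamma$.

Let $k\ge1$. For $s\ge1$, write
$\partial_z^ke^{s\cA}\Pi=(\partial_z^ke^{\cA/2})\,e^{(s-1/2)\cA}\Pi$. The first factor has a
kernel with Gaussian tails. For $s\le1$, the derivatives of $e^{s\cA}\phi$ up to order $k$
solve a triangular parabolic system with bounded coefficients, whose fundamental solution
has Gaussian bounds.
\end{proof}

\end{document}
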